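\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Fractional Hartree-Fock equations without symmetry]{Global well-posedness of the fractional Hartree-Fock equations without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness for the Hartree-Fock and reduced Hartree-Fock equations with kinetic energy $(m^2-\Delta)^{\alpha/2}$, $1<\alpha<2$, and interaction $|x|^{-\gamma}$, $\gamma\le\alpha$, for large data that need have neither finite energy nor any symmetry. Only the attractive mass-critical case requires a size condition, the usual one. The result holds in $H^s$ for every $s>\gamma(2-\alpha)/4$, and below this exponent the flow cannot be smooth. When $\gamma<d/2$ (and $\alpha\ge4/3$ if $d=2$) it also holds in the modulation spaces $M^{p,1}$, $1\le p\le2$, where it was known for radial data only. For the pseudo-relativistic equations of boson stars and white dwarfs we obtain global well-posedness in $H^s(\R^3)$ for every $s>1/4$.
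\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Description of the Problem}

\subsection{Motivation}
The Hartree and Hartree-Fock equations are the standard mean-field models for many bosons and many fermions. Their kinetic energy is a fractional power of the Laplacian in Laskin's fractional quantum mechanics \cite{Las}, and it is $\sqrt{m^2-\Delta}$ in the theory of boson stars and white dwarfs \cite{FL,Len}.

For the usual Laplacian and a mass-subcritical interaction, Strichartz estimates and conservation of mass give a global solution for every $L^2$ datum. This argument fails for dispersion of order $\alpha<2$. A wave packet of frequency $\lambda$ and width $\lambda^{\alpha/2-1}$ then keeps its shape for a unit of time, and the Strichartz estimates lose derivatives. The large data theory has therefore relied either on finite energy or on radial symmetry, which excludes such packets. In this paper we dispense with both.

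\subsection{Fractional Hartree-Fock equations}
Let $d\ge2$, $m\ge0$, $\kappa\in\R$, and put
\[
h(\xi)=(m^2+|\xi|^2)^{\alpha/2},\qquad K(x)=|x|^{-\gamma},\qquad 0<\gamma\le\alpha .
\]
For $\psi=(\psi_1,\dots,\psi_n):\R\times\R^d\to\C^n$ we consider
\begin{equation}\label{HF}
\begin{cases}
i\partial_t\psi_j=h(D)\psi_j+\kappa\sum_{l=1}^n(K*|\psi_l|^2)\psi_j-\sigma\kappa\sum_{l=1}^n\big(K*(\overline{\psi_l}\psi_j)\big)\psi_l,\\
\psi|_{t=0}=\psi_0 .
\end{cases}
\end{equation}
These are the Hartree-Fock equations if $\sigma=1$ and the reduced Hartree-Fock equations if $\sigma=0$. All our results hold in both cases. The Hartree equation is the case $n=1$, $\sigma=0$. Writing $\cN(\psi)$ for the nonlinearity, the conserved quantities are the energy and the Gram matrix,
\[
E(\psi)=\la h(D)\psi,\psi\ra+\tfrac12\la\cN(\psi),\psi\ra,\qquad \mathcal G(\psi)=\int\psi\psi^*\,dx .
\]
In particular the mass $\|\psi\|_2^2$ is conserved.

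Cho, Hajaiej, Hwang and Ozawa \cite{CHHO} proved that for $1<\alpha<2$ the Hartree equation is locally well-posed in $H^s$ when $s$ exceeds
\[
s_0=\frac{\gamma(2-\alpha)}4 .
\]
Their large data global results without symmetry use conservation of energy and are stated for $s\ge\gamma/2$, which is more than twice $s_0$. For radial data and $\alpha>2d/(2d-1)$ there are Strichartz estimates without loss \cite{GW}, and a global theory in $L^2$ for $\gamma<\alpha$ \cite{CHHO}; see \cite{HY} for small data at $\gamma=\alpha$. On this basis Bhimani, Grillakis and Okoudjou \cite[Theorem 1.2(b)]{BGO} proved global well-posedness of \eqref{HF}, with $m=0$, for \emph{radial} data in the modulation spaces $M^{p,q}$ when
\begin{equation}\label{range}
\tfrac{2d}{2d-1}<\alpha<2,\qquad \gamma<\min\{\alpha,\tfrac d2\},\qquad 1\le p\le2,\qquad 1\le q\le\tfrac{2d}{d+\gamma}.
\end{equation}
Their local theorem needs no symmetry, and they set out to find global solutions for arbitrary data. Bhimani, Dhingra and Sohani \cite{BDS} extended the radial theory to some $p>2$ and named the non-radial case as a problem for further study.

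Let $\mathfrak m_*$ be the ground state mass, that is, the largest constant such that
\[
\iint|x-y|^{-\alpha}|f(x)|^2|f(y)|^2\,dx\,dy\le\frac2{\mathfrak m_*}\|f\|_2^2\,\||D|^{\alpha/2}f\|_2^2 .
\]
We call $\psi_0\in L^2$ \emph{subcritical} if
\[
\gamma<\alpha,\qquad\text{or}\qquad\kappa\ge0,\qquad\text{or}\qquad|\kappa|\,\|\psi_0\|_2^2<\mathfrak m_* .
\]
So every datum is subcritical unless the interaction is attractive and mass-critical. For subcritical $\psi_0$ there are $c,C>0$ such that
\begin{equation}\label{coer}
E(v)\ge c\|v\|_{H^{\alpha/2}}^2-C
\end{equation}
whenever $\|v\|_2\le\|\psi_0\|_2+c$. Indeed, the exchange energy is at most the direct energy in size and has the opposite sign, so it suffices to apply the scalar inequalities to $|v|$. Our two main results are the following.

\begin{theorem}[Global well-posedness in Sobolev spaces]\label{sob}
Let $d\ge2$, $1<\alpha<2$, $0<\gamma\le\alpha$ and $s>s_0$. For every subcritical $\psi_0\in H^s(\R^d)$, problem \eqref{HF} has a unique global solution with
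\[
\psi\in C(\R,H^s),\qquad K*|\psi|^2\in L^1_{loc}(\R,L^\infty).
\]
On bounded time intervals the solution is a locally Lipschitz function of $\psi_0$.
\end{theorem}

\begin{theorem}[Global well-posedness in modulation spaces]\label{mod}
Let $d\ge3$ and $1<\alpha<2$, or $d=2$ and $4/3\le\alpha<2$. Let $0<\gamma\le\alpha$, $\gamma<d/2$, $1\le p\le2$, and let $\psi_0$ be subcritical.
\begin{enumerate}
\item[(i)] If $\psi_0\in M^{p,1}(\R^d)$, then \eqref{HF} has a unique solution $\psi\in C(\R,M^{p,1})$.
\item[(ii)] If $1<q\le\frac{2d}{d+\gamma}$ and $\psi_0\in M^{p,q}\cap H^s$ for some $s>s_0$, then \eqref{HF} has a unique solution $\psi\in C(\R,M^{p,q})$.
\end{enumerate}
\end{theorem}

For $q=1$, part (i) removes the radial hypothesis of \cite{BGO} in the whole range \eqref{range}. It also reaches the mass-critical exponent and, for $d\ge3$, all $\alpha>1$. For example, the equations with Coulomb interaction in $\R^3$ are globally well-posed in the Feichtinger algebra $M^{1,1}$ for every $1<\alpha<2$. Part (i) does not follow from Theorem \ref{sob}, since $M^{1,1}$ is not contained in any $H^s$ with $s>0$.

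\begin{remark}
The exponent $s_0$ is optimal for a smooth flow, by the example used in \cite{HL} for $\alpha=1$. Take $n=1$, $\sigma=0$, $\kappa\ne0$, and let $\hat f$ be the indicator of the ball of radius $r=c\lambda^{1-\alpha/2}$ about $\lambda e_1$. On this ball $h$ is affine up to $O(c^2)$, and $\hat K$ is a positive multiple of $|\xi|^{\gamma-d}$. Hence, for small $c$,
\[
\Big\|\int_0^1e^{ith(D)}\cN(e^{-ith(D)}f)\,dt\Big\|_{H^s}\gtrsim\lambda^sr^\gamma\|f\|_2^3\asymp\lambda^{2(s_0-s)}\|f\|_{H^s}^3 .
\]
So the flow cannot be $C^3$ on $H^s$ if $s<s_0$. We do not treat the endpoint $s=s_0$, and we do not know whether the Sobolev hypothesis in Theorem \ref{mod}(ii) can be dropped.
\end{remark}

The proofs control the energy of the frequencies below a large number $N$, as in the work of Bourgain \cite{Bou} and the $I$-method \cite{CKSTT}. The potential $W=K*|\psi|^2$ may be as large as a power of $N$. We show that it is nevertheless a small perturbation, in the sense of Kato's smoothing theory \cite{Kato}, for waves of frequency at least $N^{1-\eta}$, and on the whole time interval. The mass that can travel with such a wave is small by the energy bound. The rest is crossed too quickly to matter. To prove the latter we use a one-dimensional interaction functional of the kind introduced in \cite{CGT,PV} and localized in frequency in \cite{IT}. The resulting recursion in frequency is modeled on Dodson's long-time Strichartz estimates \cite{Dod}, which were combined with the $I$-method for a radial Hartree equation with $\alpha=2$ in \cite{MXY}.

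For Theorem \ref{mod} we move each unit frequency cube in the tail of $\psi_0$ rigidly at its group velocity and multiply it by an eikonal phase built from the true potential. This preserves its modulus. The remainder then gains more than $s_0$ derivatives, and the previous argument applies to it.

\subsection{Pseudo-relativistic Hartree-Fock equations}
Now let $d=3$ and $\alpha=\gamma=1$, so that $s_0=1/4$. Global well-posedness in the energy space $H^{1/2}$ is due to Lenzmann \cite{Len} for boson stars and to Fr\"ohlich and Lenzmann \cite{FL} for white dwarfs. Herr and Lenzmann \cite{HL} proved that the boson star equation is locally well-posed for $s>1/4$ and that its flow is not $C^3$ for $s<1/4$. We show that their local solutions are global under the same kind of condition as in the energy space.

\begin{theorem}\label{rel}
Let $d=3$, $\alpha=\gamma=1$, $s>1/4$ and $\psi_0\in H^s(\R^3)$. Assume that \eqref{coer} holds for all $v\in H^{1/2}$ with $\mathcal G(v)\le\mathcal G(\psi_0)$. Then the conclusions of Theorem \ref{sob} hold.
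\end{theorem}

The hypothesis holds for all subcritical data, hence for boson stars below the Chandrasekhar mass. It also holds for orthonormal orbitals when $|\kappa|n^{2/3}$ is below a universal constant, as in \cite{FL}.

Section \ref{pre} collects notation and linear estimates, and Section \ref{tri} treats the nonlinearity. Theorems \ref{sob} and \ref{mod} are proved in Section \ref{main}, and Theorem \ref{rel} in Section \ref{star}.

\section{Preliminaries}\label{pre}

\subsection{Notations}
We write $D=-i\nabla$ and $U(t)=e^{-ith(D)}$. The \emph{spectrum} of a function is the support of its Fourier transform. By time reversal it suffices to work on $[0,T]$, with $T\ge1$ fixed. Constants in $\lesssim$ may depend on $T$, on the exponents, on the parameters of \eqref{HF} and \eqref{coer}, and on a bound for the mass. They never depend on the parameters $A,N,\eps$ introduced below. Constants $C_A$ may also depend on $A$.

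Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\lambda>0$ put
\[
P_{\le\lambda}=\chi(D/\lambda),\quad P_{>\lambda}=1-P_{\le\lambda},\quad P_\lambda=P_{\le\lambda}-P_{\le\lambda/2},\quad\Phi_\lambda(x)=\lambda^d\la\lambda x\ra^{-10d}.
\]
Sums over frequencies and radii are dyadic. We have $|P_{\le\lambda}f|^2\lesssim\Phi_\lambda*|f|^2$, and $\Phi_\mu*\Phi_\lambda\lesssim\Phi_\lambda$ if $\mu\gtrsim\lambda$. For $0<\beta<d$ and $j\ge0$,
\begin{equation}\label{ker}
\Phi_\lambda*|x|^{-\beta}\lesssim\min\{|x|^{-\beta},\lambda^\beta\},\qquad|\nabla^jP_\mu K|\lesssim\mu^{\gamma+j-d}\Phi_\mu,\qquad|\nabla^jP_{\le1}K|\lesssim1 .
\end{equation}
Since $|\nabla^j(h-h(0))|\lesssim|\xi|^{\alpha-j}$, the operator
\begin{equation}\label{hmu}
(h(D)-h(0))P_\mu\quad\text{has a kernel bounded by }C\mu^\alpha\Phi_\mu .
\end{equation}
We use the translation invariant norms
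\[
[f]_\beta=\big\||x|^{-\beta}*|f|^2\big\|_\infty^{1/2},\qquad[f]=[f]_\gamma,\qquad\|u\|_{Y(I)}^2=\int_I[u(t)]^2dt .
\]
For $0<\beta<d$ we have $[f]_\beta\lesssim\|f\|_2+\|f\|_\infty$, and $[f]_\beta\lesssim\|f\|_{H^{\beta/2}}$ by Hardy's inequality.

\subsection{Modulation spaces}
Let $\square_k$, $k\in\Z^d$, be the Fourier multipliers of a smooth nonnegative partition of unity formed by translates of one function and subordinate to the cubes $k+[-1,1]^d$. The norm of $M^{p,q}$ is $\big\|\|\square_kf\|_p\big\|_{\ell^q_k}$. We write $\|g\|_{\mathcal FL^1}=\|\hat g\|_1$ and recall some known facts.

\begin{proposition}[{\cite{BGOR}, \cite[Sections 2 and 3]{BGO}}]\label{known}
Let $1\le p\le2$, $1\le q\le\frac{2d}{d+\gamma}$ and $X=M^{p,q}$. Then $X\subset M^{2,q}\subset L^2$, the group $U(t)$ is bounded on $X$ locally uniformly in $t$, and
\[
\|gf\|_X\lesssim\|g\|_{\mathcal FL^1}\|f\|_X,\qquad\|K*(f\bar g)\|_{\mathcal FL^1}\lesssim\|f\|_X\|g\|_X .
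\]
Consequently \eqref{HF} is locally well-posed in $C_tX$, with a lifespan depending only on $\|\psi_0\|_X$.
\end{proposition}

\subsection{Estimates for the propagator}
For $1<\alpha<2$ we have the Strichartz estimate with loss \cite[Section 2]{CHHO}
\begin{equation}\label{str}
\|U(t)f\|_{L^a_tL^r_x}\lesssim\|f\|_{H^{(2-\alpha)/a}},\qquad\tfrac2a+\tfrac dr=\tfrac d2,\quad a>2 .
\end{equation}
The next estimates also cover $\alpha=1$. Their proof uses the decomposition into cubes of Klainerman and Tataru \cite{KT}.

\begin{proposition}\label{lin}
Let $I\subset[0,T]$ be an interval, $\lambda\ge1$, and let $f$ have spectrum in $|\xi|\le2\lambda$.
\begin{enumerate}
\item[(i)] In the setting of Theorem \ref{sob} or \ref{rel}, $\|U(t)f\|_{Y(I)}\lesssim|I|^{(2-\gamma)/4}\lambda^{s_0}\|f\|_2$.
\item[(ii)] If $d=3$, $\alpha=1$ and $0<\eta<1$, then $\int_I[U(t)f]_2^2\,dt\lesssim\lambda^{1+2\eta}\|f\|_2^2$.
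\end{enumerate}
\end{proposition}

\begin{proof}
Frequencies $|\xi|\le2$ are covered by Hardy's inequality, so by summation we may assume $|\xi|\asymp\lambda$ on the spectrum of $f$. Fix a Schwartz function $\phi\ge0$ with spectrum in the unit ball and $\phi\ge1$ on the unit ball. Then $|x|^{-\beta}\lesssim\sum_{\mu\in2^\Z}\mu^\beta\phi(\mu x)$.

Let $\mu\le c\lambda$, and split $f=\sum f_Q$ into frequency cubes of side $\mu$. Only nearby cubes interact, so
\[
\phi(\mu\,\cdot)*|U(t)f|^2\lesssim\mu^{-d}\sum_Q\|U(t)f_Q\|_\infty^2 .
\]
On each cube the Hessian of $h$ has two eigenvalues of size $\lambda^{\alpha-2}$. By stationary phase in these two directions, the kernel of $U(t)$, smoothly localized to $Q$, is $O(\mu^d(1+|t|\mu^2\lambda^{\alpha-2})^{-1})$. The $TT^*$ argument and Young's inequality give
\[
\int_I\big\|\phi(\mu\,\cdot)*|U(t)f|^2\big\|_\infty dt\lesssim\|f\|_2^2\int_0^{|I|}\frac{dt}{1+t\mu^2\lambda^{\alpha-2}} .
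\]
For $\mu>c\lambda$ we get $(\lambda/\mu)^d$ times the bound for $\mu\asymp c\lambda$. Since $\beta<d$, these terms are controlled by that single one. Finally,
\[
\sum_\mu\mu^\beta(1+t\mu^2\lambda^{\alpha-2})^{-1}\lesssim(t\lambda^{\alpha-2})^{-\beta/2}\qquad(0<\beta<2).
\]
Taking $\beta=\gamma$ gives (i). For (ii), use $\mu^2\le\lambda^\eta\mu^{2-\eta}$ and take $\beta=2-\eta$.
\end{proof}

By Duhamel's formula and Minkowski's inequality, all these estimates extend to solutions of $i\partial_tu=h(D)u+F$, with the $L^1_t$ norm of $F$ added to the norm of the datum.

\section{Trilinear estimates}\label{tri}
For $\C^n$-valued functions define the matrix potential and the trilinear operator
\[
V[f,g]=\kappa K*\big((f^*g)\,\mathrm{Id}-\sigma gf^*\big),\qquad\cN(f_1,f_2,f_3)=V[f_1,f_2]f_3 .
\]
Then $\cN(u)=\cN(u,u,u)$, the matrix $V[u,u]$ is Hermitian, and $|V[f,g]|\lesssim K*(|f||g|)$. By the Cauchy-Schwarz inequality,
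\begin{equation}\label{cs}
\|\cN(f_1,f_2,f_3)\|_2^2\lesssim\int(K*|f_1|^2)(K*|f_2|^2)|f_3|^2dx .
\end{equation}

\begin{proposition}
For $i\in\{1,2,3\}$, $\lambda>0$ and $s>0$,
\begin{align}
\|\cN(f_1,f_2,f_3)\|_2&\lesssim\|f_i\|_2\prod_{j\ne i}[f_j],\label{t1}\\
\|\cN(f_1,f_2,f_3)\|_2&\lesssim[f_i]_{2\gamma}\prod_{j\ne i}\|f_j\|_2\qquad(2\gamma<d),\label{t2}\\
\|P_{>\lambda}\cN(f_1,f_2,f_3)\|_2&\lesssim\sum_l\|P_{>\lambda/8}f_l\|_2\prod_{j\ne l}[f_j],\label{t3}\\
\|\cN(f_1,f_2,f_3)\|_{H^s}&\lesssim\sum_l\|f_l\|_{H^s}\prod_{j\ne l}[f_j].\label{t4}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{t1} follows from \eqref{cs} and $\int(K*|f|^2)|g|^2=\int|f|^2(K*|g|^2)$. For \eqref{t2}, use $\|K*(|f||g|)\|_\infty\le[f]_{2\gamma}\|g\|_2$ if $i\le2$, and Minkowski's inequality if $i=3$. The left side of \eqref{t3} vanishes if each $f_l$ is replaced by $P_{\le\lambda/8}f_l$, so \eqref{t3} follows from \eqref{t1}. It implies \eqref{t4}, because $\|f\|_{H^s}^2\asymp\|f\|_2^2+\sum_{\lambda\ge1}\lambda^{2s}\|P_{>\lambda}f\|_2^2$.
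\end{proof}

We next measure functions against the potential generated by the solution. Given $z\in H^\infty$ with $\|z\|_2\lesssim1$, put
\[
W=K*|z|^2,\qquad\|f\|_W^2=\int W|f|^2dx .
\]
We say that $f$ is \emph{dominated} if $K*|f|^2\lesssim W$. By \eqref{ker}, $\Phi_\mu*W\lesssim W$. Hence convolution with a kernel bounded by $C\Phi_\mu$ preserves domination and is bounded for $\|\cdot\|_W$, uniformly in $\mu$. So the same holds for $P_{\le\lambda}$ and $P_{>\lambda}$ and, by summing \eqref{hmu}, for $\lambda^{-\alpha}h(D)P_{\le\lambda}$ with $\lambda\ge1$. It clearly holds for multiplication by bounded functions.

\begin{lemma}\label{quad}
Let $1\le i<j\le4$, and suppose that the two functions among $f_1,\dots,f_4$ other than $f_i,f_j$ are dominated. Then
\[
|\la\cN(f_1,f_2,f_3),f_4\ra|\lesssim\iint K(x-y)\,(|f_1||f_2|)(y)\,(|f_3||f_4|)(x)\,dx\,dy\lesssim\|f_i\|_W\|f_j\|_W .
\]
\end{lemma}

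\begin{proof}
Pair each of $f_i,f_j$ with a dominated factor evaluated at the other point, and apply the Cauchy-Schwarz inequality for the measure $K(x-y)\,dx\,dy$.
\end{proof}

\begin{lemma}\label{comm}
Let $\Lambda\ge1$, $v=P_{\le\Lambda}z$ and $G=P_{\le\Lambda}\cN(z)-\cN(v)$. Let $\varphi$ be a scalar function with $|\varphi|\le1$ and spectrum in $|\xi|\le\Lambda/50$. Then
\[
|\la G,\varphi v\ra|+\Lambda^{-\alpha}|\la G,h(D)v+\cN(v)\ra|\lesssim\|P_{>\Lambda/100}z\|_W^2 .
\]
\end{lemma}

\begin{proof}
Write $z=z^l+z^h$ with $z^l=P_{\le\Lambda/100}z$, so that $v=z^l+P_{\le\Lambda}z^h$. Let $\Psi$ be one of $\varphi v$, $\Lambda^{-\alpha}h(D)v$, $\Lambda^{-\gamma}\cN(v)$. Let $\Psi^l$ be the same expression with $z^l$ in place of $v$, and put $\Psi^h=\Psi-\Psi^l$.

Both $\Psi$ and $\Psi^l$ are dominated, since $[v]^2+[z^l]^2\lesssim\Lambda^\gamma$. The spectrum of $\Psi^l$ lies in $|\xi|\le\Lambda/10$. Moreover $\|\Psi^h\|_W\lesssim\|z^h\|_W$. This is clear in the first two cases. In the third, $\Psi^h$ has spectrum in $|\xi|\le6\Lambda$, so $\|\Psi^h\|_W^2\lesssim[\Psi^h]^2\lesssim\Lambda^\gamma\|\Psi^h\|_2^2$, while \eqref{cs} gives $\|\cN(v)-\cN(z^l)\|_2^2\lesssim\Lambda^\gamma\|z^h\|_W^2$.

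Now expand
\[
\la G,\Psi\ra=\la\cN(z)-\cN(z^l),P_{\le\Lambda}\Psi\ra-\la\cN(v)-\cN(z^l),\Psi\ra
\]
into low and high factors. The terms with exactly one high factor combine into terms containing $P_{>\Lambda}z^h$, two copies of $z^l$, and $\Psi^l$. These vanish because of their spectra. Lemma \ref{quad} bounds all other terms by $\|z^h\|_W^2$. Since $\gamma\le\alpha$, the lemma follows.
\end{proof}

\section{Proofs of main results}\label{main}

\subsection{Local well-posedness}
For the Hartree equation, local well-posedness in this range is due to \cite{CHHO,HL}.

\begin{proposition}\label{lwp}
In the setting of Theorem \ref{sob} or \ref{rel}, problem \eqref{HF} has a solution in $C(I,H^s)\cap Y(I)$ on an interval whose length depends only on $\|\psi_0\|_{H^s}$. It is unique in $C(I,L^2)\cap Y(I)$, it is Lipschitz in the data, and for all $r>0$
\begin{equation}\label{pers}
\|\psi\|_{L^\infty(I,H^r)}\le\|\psi_0\|_{H^r}\exp\big(C_r\|\psi\|_{Y(I)}^2\big).
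\end{equation}
If $\psi_0\in H^\infty$, the solution is global and belongs to $C^1(\R,H^\infty)$.
\end{proposition}

\begin{proof}
By Proposition \ref{lin}(i), $\|U(t)f\|_{Y(I)}\lesssim|I|^{(2-\gamma)/4}\|f\|_{H^s}$. Together with \eqref{t4}, this shows that the Duhamel map is a contraction on a ball for the norm $\|u\|_{L^\infty H^s}+|I|^{-(2-\gamma)/4}\|u\|_{Y(I)}$ when $I$ is short. Uniqueness follows from \eqref{t1}, and persistence of regularity and \eqref{pers} follow from \eqref{t4}, by Gronwall's inequality. Smooth solutions conserve $E$ and $\mathcal G$. By \eqref{coer} they stay bounded in $H^{\alpha/2}$, and they are global since $\alpha/2>s_0$.
\end{proof}

Approximate $\psi_0$ by $P_{\le j}\psi_0$, which has a smaller Gram matrix. We see that Theorems \ref{sob} and \ref{rel} reduce to an a priori bound in $Y([0,T])$, or in $L^\infty([0,T],H^s)$, for smooth solutions with data bounded in $H^s$. By \eqref{pers} we may take $s$ as close to $s_0$ as we wish. From now on $s_0<s<\alpha/2$.

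\subsection{An interaction estimate}
For the rest of this section $1<\alpha<2$, and $z\in C^1([0,T],H^\infty)$ solves
\begin{equation}\label{z}
i\partial_tz=h(D)z+\cN(z)+F,\qquad\|z(t)\|_2\lesssim1 .
\end{equation}
The forcing $F$ is needed only for Theorem \ref{mod}(i). With $W=K*|z(t)|^2$, define for intervals $I\subset[0,T]$
\[
a_I(\lambda)=\sup_{\mu\ge\lambda}\Big(\int_I\|P_{>\mu}z(t)\|_W^2\,dt\Big)^{1/2}.
\]
This is nonincreasing in $\lambda$, its square is subadditive in $I$, and $a_I(\lambda)\lesssim\|z\|_{Y(I)}$. We denote by $\ell_{\xi_0}$ the first order Taylor polynomial of $h$ at $\xi_0$.

\begin{lemma}\label{flux}
There is $c_0\in(0,1)$ with the following property. Let $\lambda=|\xi_0|\ge1$, and let $f$ have spectrum in $|\xi-\xi_0|\le c_0\lambda/100$, with $\|f\|_2=1$. Let $g(t)$ be either $U(t)f$ or $e^{-it\ell_{\xi_0}(D)}f$. Let $\Lambda\ge\max\{1,c_0\lambda\}$ and $v=P_{\le\Lambda}z$, and assume $\|F\|_{L^1(I,L^2)}\le1$. Then for all $R>0$
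\[
\int_I\iint_{|x-y|\le R}|g(t,x)|^2|v(t,y)|^2\lesssim R\lambda^{1-\alpha}\big(1+a_I(\Lambda/100)^2\big)+\lambda^{-\alpha}\|v\|_{L^\infty(I,H^{\alpha/2})}^2 .
\]
The last term can be omitted if $\Lambda=c_0\lambda$.
\end{lemma}

\begin{proof}
Let $e=\xi_0/\lambda$, so that $\nabla h(\xi_0)\cdot e\asymp\lambda^{\alpha-1}$. We bound the larger quantity
\[
J=\sup_{r\in\R}\int_I\iint_{|(x-y)\cdot e-r|\le R}|g(t,x)|^2|v(t,y)|^2\,dx\,dy\,dt<\infty .
\]
Let $\Theta$ be the primitive of $1_{[-R,R]}$ with values in $[0,2R]$. For fixed $r$ put
\[
\varphi(t,y)=\int\Theta((x-y)\cdot e-r)|g(t,x)|^2dx,\qquad\mathcal M(t)=\int\varphi|v|^2dy .
\]
Then $0\le\varphi\le2R$, $|\nabla\varphi|\le1$ and $0\le\mathcal M\lesssim R$. The spectrum of $\varphi$ lies in that of $|g|^2$, hence in $|\xi|\le c_0\lambda/50$.

If $p$ is a real symbol with convolution kernel $\check p$, and $\phi$ is Lipschitz, then $|\check p|$ is even and
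\begin{equation}\label{cm}
|\la[p(D),\phi]u,u\ra|\le\int_0^1\iint|y||\check p(y)|\,|\nabla\phi(x-\theta y)|\,|u(x)|^2\,dx\,dy\,d\theta .
\end{equation}
A translation of $\nabla\phi$ only changes $r$. So a piece $p$ of the dispersion relation of $g$ or of $v$ contributes at most $\|y\check p\|_1J$ to $\int_I\mathcal M'dt$. We now list the contributions to this integral.

\emph{The evolution of $g$.} The affine part $\ell_{\xi_0}$ contributes $\nabla h(\xi_0)\cdot e$ times the integral in the definition of $J$. The remainder $h-\ell_{\xi_0}$, if present, may be cut off smoothly to the ball of radius $c_0\lambda/50$ about $\xi_0$. It then satisfies $\|y\check p\|_1\le Cc_0\lambda^{\alpha-1}$.

\emph{The linear evolution of $v$.} Constants do not contribute. By \eqref{hmu} and $\alpha>1$, the piece $(h(D)-h(0))P_{\le2c_0\lambda}$ satisfies $\|y\check p\|_1\le C(c_0\lambda)^{\alpha-1}$. If $\Lambda=c_0\lambda$, no other piece acts on $v$. Otherwise there remain the pieces \eqref{hmu} with $\mu\ge4c_0\lambda$. Because of the spectrum of $\varphi$, their commutator terms involve only the part of $v$ with $|\xi|\ge\mu/4$. By \eqref{cm} they contribute at most
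\[
C\int_I\sum_{\mu\ge4c_0\lambda}\mu^{\alpha-1}\mu^{-\alpha}\|v\|_{H^{\alpha/2}}^2dt\lesssim\lambda^{-1}\|v\|_{L^\infty H^{\alpha/2}}^2 .
\]

\emph{The nonlinearity and the forcing.} Since $V[v,v]$ is Hermitian, $\im\la\cN(v),\varphi v\ra=0$. So these terms contribute $2\int_I\im\la G+P_{\le\Lambda}F,\varphi v\ra dt$. By Lemma \ref{comm} this is $O(R(1+a_I(\Lambda/100)^2))$.

Take the supremum over $r$. For small $c_0$ the errors $C(c_0+c_0^{\alpha-1})\lambda^{\alpha-1}J$ are absorbed by the main term, and the lemma follows.
\end{proof}

\subsection{Global well-posedness in Sobolev spaces}
For $A,N\ge1$ define
\begin{equation}\label{b}
b(\lambda)=\min\big\{1,\;A\lambda^{-s}\max\{1,N/\lambda\}^{\alpha/2-s}\big\}.
\end{equation}
This function is nonincreasing, $b(\lambda/2)\le2b(\lambda)$, and $b(\lambda)\ge\lambda^{-s}$ for $\lambda\ge1$. Our bootstrap hypotheses on $I_*=[0,T_*]\subset[0,T]$ are
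\begin{equation}\label{B}
\begin{gathered}
\|P_{\le N}z\|_{L^\infty H^{\alpha/2}}\le AN^{\alpha/2-s},\qquad\sup_{\lambda\ge N}\lambda^s\|P_{>\lambda}z\|_{L^\infty L^2}\le A,\\
a_{I_*}(N/100)\le1,\qquad\|F\|_{L^1L^2}\le1 .
\end{gathered}
\end{equation}
They imply $\|P_{>\lambda}z(t)\|_2\lesssim b(\lambda)$ for all $\lambda>0$. The bounds required of the forcing are
\begin{equation}\label{F}
\begin{gathered}
\|F\|_{L^1L^2}\lesssim\eps,\qquad\|P_{>\lambda}F\|_{L^1L^2}\lesssim\eps b(\lambda)\quad(\lambda\ge1),\\
\|P_{\le N}F\|_{L^1H^{\alpha/2}}\lesssim\eps AN^{\alpha/2-s}.
\end{gathered}
\end{equation}

\begin{proposition}\label{apr}
Let $z$ solve \eqref{z}, and let \eqref{coer} hold for $v=P_{\le N}z(t)$, $0\le t\le T$. Assume that \eqref{B} implies \eqref{F} on every $I_*$. Suppose that $\eps$ is below a small constant, that $A\ge C(1+\|z(0)\|_{H^s})$ with $C$ large, and that $N$ is large in terms of $A$. Then, with $s'=(s+s_0)/2$, we have on $[0,T]$
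\begin{equation}\label{out}
\|z\|_{L^\infty H^{s'}}+\|z\|_Y+\|\cN(z)+F\|_{L^1H^{s'}}\le C(A,N).
\end{equation}
\end{proposition}

\begin{proof}
The left sides in \eqref{B} are continuous in $T_*$, and the inequalities are strict at $T_*=0$. We assume \eqref{B} on $I_*$ and improve it. Below, $I$ is a subinterval of $I_*$, and
\[
\eta=\frac{s-s_0}5,\qquad4\nu=\frac{\eta\gamma(\alpha-1)}\alpha,\qquad c_1=\frac{c_0}{200}.
\]

\emph{Step 1: the potential is small for fast free waves.} Let $\lambda\ge N^{1-\eta}$ and $\Omega=1+a_I(c_1\lambda)$. We claim that if $f$ has spectrum in $\lambda/2\le|\xi|\le2\lambda$, then
\begin{equation}\label{smooth}
\int_I\|U(t)f\|_W^2\,dt\le C_A\Omega^2\lambda^{-4\nu}\|f\|_2^2 .
\end{equation}
Splitting $f$ into $O(1)$ pieces, we may assume that it is as in Lemma \ref{flux}, with $\lambda/2\le|\xi_0|\le2\lambda$. Put $\mu=\lambda^{1-\eta}$ and use
\[
W\le2K*|P_{>\mu}z|^2+2K*|P_{\le\mu}z|^2 .
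\]
Since $N/\mu\le\lambda^{3\eta}$, we have $b(\mu)\le A\lambda^{-s+4\eta}$. By Proposition \ref{lin}(i), the first part contributes at most
\[
C\int_I\|P_{>\mu}z\|_2^2\,[U(t)f]^2dt\lesssim b(\mu)^2\lambda^{2s_0}\le A^2\lambda^{-2\eta}.
\]
For the second part let $\Lambda=c_0|\xi_0|$ and $v=P_{\le\Lambda}z$. For large $N$ we have $P_{\le\mu}z=P_{\le\mu}v$, so \eqref{ker} gives $K*|P_{\le\mu}z|^2\lesssim\min\{K,\mu^\gamma\}*|v|^2$. By Lemma \ref{flux} and the mass bound, this part contributes at most
\[
C\Omega^2\sum_{R\ge1/\mu}R^{-\gamma}\min\{1,R\lambda^{1-\alpha}\}\lesssim\Omega^2\sum_{R\ge1/\mu}R^{-\gamma}(R\lambda^{1-\alpha})^{\gamma/\alpha}\lesssim\Omega^2\Big(\frac\mu\lambda\Big)^{\gamma(\alpha-1)/\alpha}.
\]
This proves \eqref{smooth}.

\emph{Step 2: a recursion in frequency.} We have $P_\lambda\cN(z)=P_\lambda(\cN(z)-\cN(P_{\le\lambda/20}z))$. By Lemma \ref{quad} and duality,
\[
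P_\lambda\cN(z)=P_\lambda(W^{1/2}r),\qquad\|r\|_{L^2(I\times\R^d)}\lesssim a_I(c_1\lambda).
\]
Let $\Pi$ be the sharp projection onto $\lambda/2\le|\xi|\le2\lambda$, and let $Sf=W^{1/2}U(t)\Pi f$. By \eqref{smooth}, $S:L^2\to L^2(I\times\R^d)$ has norm at most $C_A\Omega\lambda^{-2\nu}$. We also need the retarded operator
\[
r\longmapsto\int_{t'\in I,\ t'<t}W(t)^{1/2}U(t-t')P_\lambda W(t')^{1/2}r(t')\,dt' .
\]
As in \cite{CK}, bisect $I$ repeatedly, $j$ times in all. The pairs $t'<t$ first separated at a given stage form rectangles with disjoint sides. On each rectangle the operator is a restriction of $SP_\lambda S^*$, so each stage has norm at most $\|S\|^2$. The pairs that are never separated contribute $O(2^{-j}\lambda^\gamma)$, because $\|\Pi f\|_W^2\lesssim[\Pi f]^2\lesssim\lambda^\gamma\|f\|_2^2$. With $2^j\asymp\lambda^3$, the retarded operator has norm at most $C_A\Omega^2\lambda^{-2\nu}$ on $L^2(I\times\R^d)$.

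Insert these bounds into Duhamel's formula for $P_\lambda z$ on $I$. The datum and the forcing have size $O(b(\lambda))$. Summing over dyadic frequencies, we get
\begin{equation}\label{rec}
a_I(\lambda)\le C_A\lambda^{-2\nu}\big(1+a_I(c_1\lambda)\big)^2\big(b(\lambda)+a_I(c_1\lambda)\big),\qquad\lambda\ge N^{1-\eta}.
\end{equation}
For the same $\lambda$ and $t\in I_*$, the bound for $S^*$ gives
\begin{equation}\label{tail}
\Big\|P_{>\lambda}\int_0^tU(t-t')\cN(z)\,dt'\Big\|_2\le C_A\big(1+a_{I_*}(c_1\lambda)\big)a_{I_*}(c_1\lambda).
\end{equation}

\emph{Step 3: induction on the length of the interval.} By \eqref{B} and \eqref{F}, we have $\|z\|_{L^\infty H^{s'}}+\|F\|_{L^1H^{s'}}\le C_AN$. Proposition \ref{lin}(i) and \eqref{t4} yield
\[
\|z\|_{Y(I)}\le C_AN|I|^{(2-\gamma)/4}\big(1+\|z\|_{Y(I)}^2\big).
\]
By continuity, $\|z\|_{Y(I)}\le C_AN^{-1}$ whenever $|I|\le N^{-8/(2-\gamma)}$. Summing over such intervals and using \eqref{t4} proves \eqref{out} on $I_*$. It also follows that $a_I(\lambda)\le1$ for all $\lambda$ on these short intervals.

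Now let $\lambda\ge N^{1-\eta}$, and suppose that $a_I(c_1\lambda)\le1$ on all intervals of length at most $t_0$. On intervals of length at most $\lfloor N^{\nu/2}\rfloor t_0$ we then have $a_I(c_1\lambda)\le N^{\nu/4}$. Since $\lambda^{-2\nu}\le N^{-\nu}$, \eqref{rec} gives $a_I(\lambda)\le C_AN^{-\nu/4}\le1$ on them. After a number of steps independent of $N$ we reach $I_*$. Each step raises the frequency by the factor $1/c_1$, so $a_{I_*}(N^{1-\eta/2})\le1$ for large $N$.

Above this frequency \eqref{rec} is a linear recursion. Iterating it a fixed number of times, we obtain
\begin{equation}\label{gain}
a_{I_*}(\lambda)\le C_A\lambda^{-s-2\nu},\qquad\lambda\ge c_1N .
\end{equation}

\emph{Step 4: closing the bootstrap.} The last two bounds in \eqref{B} are improved by \eqref{gain} and \eqref{F}. For $\lambda\ge N$, \eqref{tail}, \eqref{gain} and \eqref{F} give
\[
\lambda^s\|P_{>\lambda}z(t)\|_2\le\|z(0)\|_{H^s}+C\eps A+C_AN^{-2\nu}\le A/2 .
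\]
Finally let $v=P_{\le N}z$. With $G$ as in Lemma \ref{comm},
\[
\frac d{dt}E(v)=2\im\la G+P_{\le N}F,\,h(D)v+\cN(v)\ra .
\]
By Lemma \ref{comm} and \eqref{gain}, the terms with $G$ integrate to at most $C_AN^{\alpha-2s-4\nu}$. By \eqref{F} and $\|\cN(v)\|_2\lesssim\|v\|_{H^{\alpha/2}}^2$, those with $F$ integrate to $O(\eps A^2N^{\alpha-2s})$. Also $E(v(0))\lesssim\|z(0)\|_{H^s}^2N^{\alpha-2s}$. Hence \eqref{coer} gives
\[
N^{2s-\alpha}\|v(t)\|_{H^{\alpha/2}}^2\le C\big(1+\|z(0)\|_{H^s}^2+\eps A^2\big)+C_AN^{-4\nu}\le A^2/4 .
\]
Thus \eqref{B}, and with it \eqref{out}, holds on $[0,T]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sob}}]
Apply Proposition \ref{apr} to a smooth solution, with $F=0$. This gives the a priori bound required after Proposition \ref{lwp}.
\end{proof}

\subsection{Global well-posedness in modulation spaces}
Assume the hypotheses of Theorem \ref{mod}, and put $\tau=2(\alpha-1)/(2-\alpha)$. We first choose an exponent $\rho$ with
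\begin{equation}\label{rho}
\gamma-\rho(d-2\gamma)<\tau .
\end{equation}

\emph{Case A: $d\ne3$ or $\gamma\le1$.} Here $3\gamma-d<\tau$. Indeed, for $d=2$ we have $\gamma<1\le\tau$; for $d=3$ the left side is nonpositive; and for $d\ge4$ it is at most $3\alpha-4<2(\alpha-1)$. So \eqref{rho} holds for some $\rho$ with $\max\{1,\gamma\}/2<\rho<1$.

\emph{Case B: $d=3$ and $1<\gamma<3/2$.} Here we take $\rho>1$ slightly below $(4+3\gamma)/(4+2\gamma)$. Since $\tau\ge2(\gamma-1)/(2-\gamma)$, condition \eqref{rho} holds provided $8\gamma^3-9\gamma^2-14\gamma+16>0$. With $\gamma=1.2+y$, $y>-0.2$, this polynomial is at least $0.064-1.04y+18y^2$, which is positive.

Let $u$ be a smooth global solution of \eqref{HF}, let $V=V[u,u]$, and suppose that
\[
u(0)=z_0+\sum_{k\ne0}f_k,\qquad\eps_k=\|f_k\|_2,\qquad\sum_k\eps_k\le\eps\le1,
\]
where the sum is finite and $f_k$ has spectrum in $k+[-1,1]^d$. Let $M_k$ be the largest power of two not exceeding $b(|k|)^{-2\rho/\gamma}$. Define $w_k$ by the transport equation
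\[
i\partial_tw_k=\ell_k(D)w_k+(P_{\le M_k}V)w_k,\qquad w_k(0)=f_k .
\]
Up to a unimodular factor depending only on $t$,
\begin{equation}\label{Q}
w_k(t,x+t\nabla h(k))=Q(t,x)f_k(x),\qquad i\partial_tQ=(P_{\le M_k}V)(t,x+t\nabla h(k))\,Q,
\end{equation}
with $Q(0)=\mathrm{Id}$. The matrix $Q$ is unitary, so $|w_k(t)|$ is a translate of $|f_k|$. Hence $w=\sum w_k$, and every partial sum, satisfies
\begin{equation}\label{w}
\|w\|_2\le\eps,\qquad\|w\|_\infty+[w]_{2\gamma}\lesssim\eps .
\end{equation}
The function $z=u-w$ solves \eqref{z} with $z(0)=z_0$ and
\[
F=\cN(w,u,z)+\cN(z,w,z)+\sum_kF_k,\qquad F_k=(P_{>M_k}V)w_k+(h-\ell_k)(D)w_k .
\]

\begin{lemma}\label{packet}
Let $s$ be close enough to $s_0$, and assume \eqref{B}. Then on $I_*$
\[
\|F_k\|_{L^1L^2}\lesssim\eps_kb(|k|),\qquad\|P_{>\mu}w_k\|_{L^\infty H^2}\lesssim\eps_k\mu^{-2}\quad(\mu\ge2|k|).
\]
\end{lemma}

\begin{proof}
Write
\[
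\lambda=|k|,\quad b=b(\lambda),\quad M=M_k,\quad Z=\lambda^{1-\alpha/2},\quad\delta=\lambda^{\alpha-1}=Z^\tau,\quad\Xi=1+b^2M^\gamma .
\]
Then $b\asymp M^{-\gamma/2\rho}$, $b^{-2/\gamma}\le Z^{s/s_0}$ and $Z\le\lambda^{1/2}$. For $s$ close to $s_0$, \eqref{rho} gives
\begin{equation}\label{e1}
\mu^{\gamma-d/2}\delta^{-1/2}\le\mu^{-\gamma/2\rho}\qquad(1\le\mu\le M).
\end{equation}
In Case A, $\Xi\lesssim1$ and $\rho<1$. In Case B, $\Xi\asymp b^{-2(\rho-1)}$, $\rho<17/14$ and $2\rho+\gamma(\rho-1)-\gamma/2<2$. In both cases $\rho+\gamma/2<2$. So for $s$ close to $s_0$,
\begin{equation}\label{e2}
M\le\lambda,\qquad M\Xi\lesssim\lambda^{9/10},\qquad M\lesssim bZ^2,\qquad M^2\Xi\lesssim\begin{cases}Z^2&\text{in Case A},\\ Z^2/b&\text{in Case B}.\end{cases}
\end{equation}

\emph{The mass met along a ray.} Apply Lemma \ref{flux} with $\xi_0=k$ and $\Lambda=\max\{N,c_0\lambda\}$, taking for $g$ a rigidly moving bump of width $\asymp1/\lambda$. By \eqref{B} and $\|P_{>\Lambda}z\|_2\lesssim b$,
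\[
\sup_x\int_{I_*}\int_{|y-x-t\nabla h(k)|\le R}|z(t,y)|^2dy\,dt\lesssim\frac R\delta+b^2\qquad(R\ge1/\lambda).
\]
Here the last term of Lemma \ref{flux} occurs only if $\Lambda=N$. It is then at most $b^2$ unless $b=1$, in which case the estimate is trivial. Define
\[
H_\mu(x)=\int_{I_*}(\Phi_\mu*|z|^2)(t,x+t\nabla h(k))\,dt,\qquad\omega=\Phi_1*|f_k|^2 .
\]
Then $|\nabla^j(e^{-ik\cdot x}f_k)|^2\lesssim\omega$ for each $j\ge0$, and
\begin{equation}\label{H}
\|H_\mu\|_\infty\lesssim\mu^d\Big(\frac1{\mu\delta}+b^2\Big)\quad(1\le\mu\le\lambda),\qquad\int H_\mu\,\omega\lesssim\eps_k^2\Big(\frac1\delta+b^2\Big)\quad(\mu\ge1).
\end{equation}
The first bound follows by summing over $R\ge1/\mu$. The second follows from the first, because $\Phi_1*H_\mu\lesssim H_1$. By \eqref{ker} and \eqref{w},
\begin{equation}\label{V}
|\nabla^jP_\mu V|\lesssim\mu^{\gamma+j-d}\big(\Phi_\mu*|z|^2+1\big).
\end{equation}

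\emph{The potential left out of the phase.} Use \eqref{V}, the bound $\Phi_\mu*|z|^2\lesssim\mu^d$, and \eqref{H}. Since $\gamma<d/2$,
\[
\|(P_{>M}V)w_k\|_{L^2L^2}\lesssim\eps_k\sum_{\mu>M}\big(\mu^{\gamma-d/2}(\delta^{-1/2}+b)+\mu^{\gamma-d}\big)\lesssim\eps_kb .
\]
The last step uses \eqref{e1} at $\mu=M$ and $M^{\gamma-d}\le M^{-\gamma}\lesssim b$.

\emph{Derivatives of the phase.} Put $\Gamma=\sum_{1\le\mu\le M}\mu^{\gamma+1-d}H_\mu$. Since $\gamma+1<d$, \eqref{V} and \eqref{ker} give
\[
\int_{I_*}|\nabla^jP_{\le M}V|(t,x+t\nabla h(k))\,dt\lesssim M^{j-1}(1+\Gamma(x))\qquad(j\ge1).
\]
By \eqref{H} and $M^{\gamma-1}\le\delta$, we have $\|\Gamma\|_\infty\lesssim M\Xi$. Differentiating \eqref{Q} and using unitarity, we find
\[
|\nabla Q|+|\nabla^2Q|\lesssim M(1+\Gamma)+(1+\Gamma)^2\lesssim M+M\Xi\,\Gamma,\qquad|\nabla^jQ|\lesssim(M\Xi)^j .
\]
By \eqref{e2}, $\||D-k|^jw_k\|_2\lesssim\eps_k\lambda^{9j/10}$. With $j=40$ this gives the second assertion of the lemma.

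\emph{The dispersive error.} For all $\xi$ we have $|h(\xi)-\ell_k(\xi)|\lesssim Z^{-2}|\xi-k|^2$. Therefore
\begin{equation}\label{disp}
\|(h-\ell_k)(D)w_k\|_2\lesssim Z^{-2}\big(\eps_kM+M\Xi\,\|\Gamma\omega^{1/2}\|_2\big).
\end{equation}
Multiplying the two bounds in \eqref{H}, we get
\[
\|\Gamma\omega^{1/2}\|_2\lesssim\eps_k\sum_{1\le\mu\le M}\mu\cdot\mu^{\gamma-d/2}(\delta^{-1/2}+b)\cdot\big((\mu\delta)^{-1/2}+b\big).
\]
In Case A we bound the last factor by $2$. By \eqref{e1} and $\gamma<2\rho$, the sum is $O(Mb)$. In Case B all powers of $\mu$ in the expanded sum are positive, so the term $\mu=M$ dominates. There $(M\delta)^{-1/2}\le M^{\gamma-3/2}\delta^{-1/2}\lesssim b$ by \eqref{e1}, so the sum is $O(Mb^2)$. In both cases \eqref{e2} shows that \eqref{disp} is $O(\eps_kb)$.
\end{proof}

\begin{lemma}\label{force}
For $s$ close enough to $s_0$, \eqref{B} implies \eqref{F}.
\end{lemma}

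\begin{proof}
The first bound in \eqref{F} follows from \eqref{t2}, \eqref{w} and Lemma \ref{packet}. We claim that for $\mu\ge1$
\begin{equation}\label{Ft}
\|P_{>\mu}F(t)\|_2\lesssim\eps\|P_{>\mu/20}z(t)\|_2+r_\mu(t),\qquad\|r_\mu\|_{L^1}\lesssim\eps\mu^{-s}+\sum_{|k|>\mu/100}\eps_kb(|k|).
\end{equation}
This gives the second bound at once. For the third, multiply \eqref{Ft} by $\mu^{\alpha/2}$ and sum over $1\le\mu\le2N$. We sum the first term in $\ell^2$ at fixed time, using \eqref{B}. We sum the second in $\ell^1$, using $\min\{|k|,N\}^{\alpha/2}b(|k|)\le AN^{\alpha/2-s}$.

To prove \eqref{Ft}, write $w=w^\flat+w^\sharp$, where $w^\sharp$ collects the indices $|k|>\mu/100$. The corresponding $F_k$ are acceptable by Lemma \ref{packet}. For the other indices we have $M_k\le\mu/100$. By the second assertion of Lemma \ref{packet}, and since $\|(P_{\le M_k}V)f\|_2\lesssim[f]_{2\gamma}\lesssim\|f\|_{H^2}$, their sum satisfies
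\[
\Big\|P_{>\mu}\sum_{|k|\le\mu/100}F_k-P_{>\mu}(Vw^\flat)\Big\|_2\lesssim\eps\mu^{-2}.
\]
It remains to estimate
\[
P_{>\mu}\big(\cN(u,u,w^\flat)+\cN(w,u,z)+\cN(z,w,z)\big).
\]
Insert $u=z+w^\flat+w^\sharp$, and split $z=z^l+z^h$ and $w^\flat=w^l+w^h$ with $P_{\le\mu/20}$. Every resulting term contains a piece of $w$. Terms made only of $z^l$ and $w^l$ vanish. By \eqref{t2}, terms containing $z^h$ are $O(\eps\|z^h\|_2)$, and terms containing $w^h$ are $O(\eps\mu^{-2})$.

In the remaining terms $w^\sharp$ is one of the first two arguments, and the third is $w^l$ or $z^l$. So $K$ may be replaced by $P_{>\mu/4}K$. If the third argument is $w^l$, the term is bounded by
\[
C\|P_{>\mu/4}K\|_1\|w^\sharp\|_\infty\|w^l\|_\infty\lesssim\eps\mu^{\gamma-d}\le\eps\mu^{-s}.
\]
If it is $z^l$, consider one packet $w_k$ and one piece $P_{\mu'}K$ with $\mu'\ge\mu/2$. By the Cauchy-Schwarz inequality and \eqref{H}, the square of its $L^2L^2$ norm is at most
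\[
C\int_{I_*}\int\big(|P_{\mu'}K|^2*|w_k|^2\big)|z^l|^2\lesssim\mu'^{\,2\gamma-d}\int H_\mu\,\omega\lesssim\mu'^{\,2\gamma-d}\eps_k^2\big(|k|^{1-\alpha}+b(|k|)^2\big).
\]
Take square roots and sum over $\mu'$ and $|k|>\mu/100$. The result is acceptable if $s\le d/2-\gamma+(\alpha-1)/2$. Multiplying \eqref{rho} by $(2-\alpha)/4$ shows that $s_0$ satisfies this strictly.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mod}}]
Let $X=M^{p,q}$, and let $u^{(j)}$ be the smooth global solution with datum $\sum_{|k|\le j}\square_k\psi_0$. These data converge to $\psi_0$ in $X$ and have no larger mass. Fix $s$ close to $s_0$.

In case (i), fix $\eps$ so small that Proposition \ref{apr} applies and that \eqref{coer} holds for $\|v\|_2\le\|\psi_0\|_2+\eps$. Choose $j_0$ with $\sum_{|k|>j_0}\|\square_k\psi_0\|_2\le\eps$. For $j>j_0$ put
\[
z_0=\sum_{|k|\le j_0}\square_k\psi_0,\qquad f_k=\square_k\psi_0\quad(j_0<|k|\le j).
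\]
Then choose $A$ and $N$, independently of $j$, and decompose $u^{(j)}=z+w$ as above. By Lemma \ref{force} and Proposition \ref{apr}, \eqref{out} holds uniformly in $j$. In case (ii) the same is true with $w=0$ and $F=0$.

Take $r<4$ slightly larger than $2d/(d-\gamma)$. The corresponding exponent $a$ in \eqref{str} is close to $4/\gamma$, so $a>2$ and $(2-\alpha)/a\le s'$. By \eqref{str}, \eqref{out} and \eqref{w}, the functions $u^{(j)}$ are bounded in $L^2([0,T],L^r)$. Since $\hat K\in L^1+L^{r/2}$, the Hausdorff-Young inequality gives
\[
\int_0^T\|V[u^{(j)},u^{(j)}]\|_{\mathcal FL^1}dt\lesssim\int_0^T\big(\|u^{(j)}\|_2^2+\|u^{(j)}\|_r^2\big)dt\le C(A,N).
\]
We conclude as in \cite{BGO}. By Proposition \ref{known}, $[f]\lesssim\|f\|_X$. So the local solution in $X$ with the same datum agrees with $u^{(j)}$, by the uniqueness in Proposition \ref{lwp}. The product estimate and Gronwall's inequality bound it in $C([0,T],X)$ uniformly in $j$. The estimates of Proposition \ref{known} then show that $(u^{(j)})$ is Cauchy in this space. Its limit solves \eqref{HF}, and it is unique by the local theory.
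\end{proof}

\section{Well-posedness for the pseudo-relativistic equations}\label{star}
Let $d=3$ and $\alpha=\gamma=1$. All high frequencies now travel at nearly the same speed, and Lemma \ref{flux} is not available. Instead we gain a derivative from a commutator and apply Proposition \ref{lin} on short intervals.

\subsection{A commutator estimate}
Let $1/4<s<1/2$. Choose a smooth radial function $0<\vartheta\le1$, equal to $1$ for $|\xi|\le2$ and to $|\xi|^{2s-1}$ for $|\xi|\ge4$. Put
\[
\tilde h(\xi)=h(\xi)\vartheta(\xi/N),\qquad\|u\|_N^2=\|u\|_2^2+\la\tilde h(D)u,u\ra,\qquad E_N(u)=\la\tilde h(D)u,u\ra+\tfrac12\la\cN(u),u\ra .
\]

\begin{lemma}\label{inc}
For a smooth solution $u$ of \eqref{HF},
\[
\Big|\frac d{dt}E_N(u)\Big|\lesssim\sum_{\lambda\ge2N}\iint\frac{|u(y)|^2|P_{>\lambda/100}u(x)|^2}{|x-y|^2}\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $V=V[u,u]$, $W_2=|x|^{-2}*|u|^2$ and $p_\lambda(D)=(h-\tilde h)(D)P_\lambda$. The kernel of $p_\lambda(D)$ is bounded by $C\lambda\Phi_\lambda$. Since $E$ is conserved,
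\[
\frac d{dt}E_N(u)=-2\sum_{\lambda\ge2N}\im\la Vu,p_\lambda(D)u\ra .
\]
Split $u=u^l+u^h$ with $P_{\le\lambda/100}$, so that $p_\lambda(D)u^l=0$. The inequality $\big||x|^{-1}-|x'|^{-1}\big|\le|x-x'|/(|x||x'|)$ gives
\[
|V(x)-V(x')|\lesssim|x-x'|\,W_2(x)^{1/2}W_2(x')^{1/2}.
\]
As $V$ is Hermitian, Young's inequality yields
\[
2|\im\la Vu^h,p_\lambda(D)u^h\ra|=|\la[p_\lambda(D),V]u^h,u^h\ra|\lesssim\int W_2|u^h|^2 .
\]
In $\la Vu^l,p_\lambda(D)u^h\ra$ we may subtract $V[u^l,u^l]$ from $V$, and we may replace $K$ by $P_{>\lambda/8}K$, which is $O(\lambda^{-1}|x|^{-2})$. Each remaining term has two high factors. Since $2<d$, Lemma \ref{quad} and the remarks before it hold with $|x|^{-2}$ in place of $K$. They bound these terms by $C\int W_2|u^h|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{rel}}
Let $u$ be a smooth solution with $\mathcal G(u)\le\mathcal G(\psi_0)$ and $\|u(0)\|_{H^s}\le\|\psi_0\|_{H^s}$. Put $L=A^2N^{1-2s}$, with $N$ so large that $L\le N$ and $AN^{1/4-s}\le1$. We assume $\|u(t)\|_N^2\le L$ on $[0,T_*]\subset[0,T]$ and improve this bound. The assumption implies $\|P_{>\mu}u\|_2\lesssim b(\mu)$, with $b$ as in \eqref{b}.

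Write $u_1=P_{\le1}u$ and $u_\mu=P_\mu u$ for $\mu\ge2$. By \eqref{t1} and \eqref{t3}, the nonlinearity in the equation for $u_\mu$ has $L^1(I,L^2)$ norm $O(b(\mu)\|u\|_{Y(I)}^2)$. Proposition \ref{lin}(i) gives
\[
\|u\|_{Y(I)}\lesssim|I|^{1/4}\big(1+\|u\|_{Y(I)}^2\big)\sum_{\mu\ge1}\mu^{1/4}b(\mu)\lesssim(|I|L)^{1/4}\big(1+\|u\|_{Y(I)}^2\big).
\]
By continuity, $\|u\|_{Y(I)}\le1$ when $|I|\le c/L$. On such an interval put
\[
J(f,g)=\Big(\int_I\iint\frac{|f(t,y)|^2|g(t,x)|^2}{|x-y|^2}\,dx\,dy\,dt\Big)^{1/2}.
\]
This is symmetric, and subadditive in each argument. Fix $0<\eta<2s-1/2$. Apply Proposition \ref{lin}(ii) to the factor of lower frequency and the $L^\infty L^2$ bound to the other. This gives
\[
J(u_\mu,u_{\mu'})\lesssim\min\{\mu,\mu'\}^{1/2+\eta}b(\mu)b(\mu').
\]
For $\mu'\gtrsim N$ we have $b(\mu')\lesssim A\mu'^{-s}$ and $\sum_\mu\min\{\mu,\mu'\}^{1/2+\eta}b(\mu)\lesssim A\mu'^{\,1/2+\eta-s}$. Hence
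\[
J(u,P_{>\lambda/100}u)\lesssim A^2\lambda^{1/2+\eta-2s}\qquad(\lambda\ge2N).
\]
We cover $[0,T_*]$ by $O(L)$ such intervals and use Lemma \ref{inc} to obtain
\begin{equation}\label{drift}
|E_N(u(t))-E_N(u(0))|\lesssim L\,A^4N^{1+2\eta-4s}.
\end{equation}
The exponent of $N$ is negative.

It remains to compare $E_N(u)$ with $\|u\|_N^2$. Let $v=P_{\le N}u$. Then $\mathcal G(v)\le\mathcal G(\psi_0)$ and $\la h(D)v,v\ra\le\la\tilde h(D)u,u\ra$. So \eqref{coer} gives, for some $0\le\theta<1$,
\[
\tfrac12\la\cN(v),v\ra\ge-\theta\la\tilde h(D)u,u\ra-C .
\]
By the Hardy-Littlewood-Sobolev inequality, the form $\la\cN(f_1,f_2,f_3),f_4\ra$ is bounded on $H^{1/4}\subset L^{12/5}$. We have $\|v\|_{H^{1/4}}\lesssim L^{1/4}$ and $\|u-v\|_{H^{1/4}}\lesssim AN^{1/4-s}\le1$. Thus the potential energies of $u$ and $v$ differ by $O(L^{3/4})$, and
\[
\|u\|_N^2\lesssim|E_N(u)|+L^{3/4}.
\]
Moreover $|E_N(u(0))|\lesssim\|\psi_0\|_{H^s}^2N^{1-2s}+\|\psi_0\|_{H^s}^4$. Choose first $A$ large in terms of $\|\psi_0\|_{H^s}$, and then $N$ large. Then $\|u(0)\|_N^2\le L/2$, and \eqref{drift} gives $\|u(t)\|_N^2\le L/2$ on $[0,T_*]$. By continuity the bound holds on $[0,T]$. Since $\|u\|_{H^s}\lesssim\|u\|_N$, this is the a priori bound required after Proposition \ref{lwp}. \qed

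\end{document}
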